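\documentclass{amsart}
\usepackage{amssymb, amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sG}{\mathcal{G}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\epz}{\varepsilon}
\newcommand{\rtarr}{\longrightarrow}
\newcommand{\dimZ}{\dim_{\bZ}}
\DeclareMathOperator{\id}{id}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title{Homogeneous homology manifolds of infinite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A compact metric space of finite cohomological dimension can have infinite
covering dimension, and a cell-like image of a manifold can be such a space.
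We show that homogeneity rules out neither phenomenon. Every closed connected
PL manifold of dimension at least $11$ has a cell-like image of infinite
dimension in which each bijection between finite subsets extends to a
homeomorphism. More generally, every compactum of finite integral cohomological
dimension embeds in a homogeneous cell-like image of a sphere. The examples are
inverse limits of self-maps of a single quotient of the manifold, whose singular
set is designed so that any of its points can be moved.
\end{abstract}

\maketitle

\tableofcontents

We settle the homogeneous case of two classical problems of dimension theory.
Alexandroff asked whether the covering dimension of a compact metric space must
equal its integral cohomological dimension. The cell-like mapping problem asks
whether a cell-like image of a manifold must have finite dimension. Dranishnikov
\cite{Dr} answered both in the negative, and Dydak and Walsh \cite{DW} lowered
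the dimensions in which there are examples. The cell-like images obtained from
their work are singular along a small closed subset and Euclidean elsewhere.
This leaves open whether the answers become positive for spaces that are
{\em homogeneous}, in the sense that their homeomorphism groups are transitive.
We prove that they do not. For each $n\geq 11$, there is a cell-like map from
$S^n$ onto a homogeneous space of infinite dimension.

The question also belongs to the program, begun by Bing and Borsuk \cite{BB}, of
recognizing manifolds by their homogeneity; see \cite{HR} for a survey.
Jakobsche \cite{Jak} constructed homogeneous cohomology manifolds that are not
manifolds, but these have finite dimension and are not locally simply connected.
Bryant and Ferry have announced homogeneous examples among the nonresolvable
homology manifolds of \cite{BFMW}. Neither kind is a cell-like image of a
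manifold. As far as we know, there was no previous example of a homogeneous
cell-like image of a manifold that is not a manifold, nor of any homogeneous
compactum whose two dimensions differ. Our spaces are locally $j$-connected for
all $j$, but they are not ANRs, so they do not decide the Bing--Borsuk
conjecture itself.

We collect the results that we quote in \S1. In \S2, we enlarge a given compactum
to one that has small self-maps which crush neighborhoods of chosen points to
finite dimensional sets. We use it as the singular set of a quotient $X$ of a
manifold in \S3. In \S4, we single out a monoid of self-maps of $X$ that is small
enough to have an amalgamation property and large enough to move points at will.
The generalities about inverse limits in \S5 then lead to the main theorem, which
is stated and proved in \S6.

\section{The background: cell-like maps and dimension}

All spaces are metrizable, and a {\em compactum} is a compact one. We write $d$
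for a chosen metric and also for the resulting supremum metric on maps.
Pseudometrics are always continuous, and they are extended to maps in the same
way. An {\em $\epz$-homotopy} is one whose tracks have diameter less than $\epz$.
We let $I=[0,1]$.

For a compactum $Z$, the inequality $\dimZ Z\leq k$ means that
$\check H^p(Z,A;\bZ)=0$ for all closed $A\subset Z$ and all $p>k$. A nonempty
compact subset of an ANR is {\em cell-like} if it is null homotopic in each of
its neighborhoods. This does not depend on the embedding. A map of compacta is
cell-like if all of its point inverses are. We use the following two theorems,
for which see \cite{Wal} and \cite{DW}.

\begin{thm}[Edwards--Walsh]\label{EW}
If $S$ is a compactum with $\dimZ S\leq \ell$, then there are a compactum
$\Sigma$ with $\dim\Sigma\leq \ell$ and a cell-like map $c\colon\Sigma\rtarr S$.
\end{thm}

\begin{thm}[Dydak--Walsh]\label{DWthm}
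There is a compactum $D$ such that $\dimZ D=2$ and $\dim D=\infty$.
\end{thm}

A cell-like map on a manifold behaves like a homotopy equivalence when it is
tested against spaces of finite dimension. The next result can be found in
\cite{Lac}, \cite[\S16]{Dav}, and \cite[\S2]{DFW}. We write $LC^\infty$ for
``locally $j$-connected for all $j$''.

\begin{prop}\label{CE}
Let $q\colon M\rtarr X$ be a cell-like map from a closed $n$-manifold to a
compactum.
\begin{enumerate}
\item[(i)] $X$ is $LC^\infty$, $\dimZ X\leq n$, and $q^{-1}(U)\rtarr U$ is a weak
equivalence for each open subset $U$ of $X$.
\item[(ii)] Let $A$ be a closed subset of a finite dimensional compactum $W$, and
let $\psi\colon W\rtarr X$ and $\beta\colon A\rtarr M$ satisfy $q\beta=\psi|A$.
For each $\epz>0$, $\beta$ extends to a map $\beta'\colon W\rtarr M$ such that
$d(q\beta',\psi)<\epz$.
\end{enumerate}
\end{prop}

We also need the Kuratowski--Dugundji theory of local connectivity
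\cite[Ch.\,V]{Hu}.

\begin{prop}\label{LC}
Let $X$ be an $LC^\infty$ compactum.
\begin{enumerate}
\item[(i)] If $A$ is a closed subset of a compactum $T$ and $\dim(T-A)<\infty$,
then every map $A\rtarr X$ extends over a neighborhood of $A$.
\item[(ii)] For each $j$ and $\epz>0$, there is a $\delta>0$ such that any two
$\delta$-close maps to $X$ from a compactum of dimension at most $j$ are
$\epz$-homotopic.
\end{enumerate}
\end{prop}

The following estimates are standard; see for example \cite{Dr2}.

\begin{lem}\label{dim}
Let $Z$ be a compactum.
\begin{enumerate}
\item[(i)] If $Z\rtarr B$ is a map of compacta whose point inverses have
$\dimZ\leq k$, then $\dimZ Z\leq k+\dim B$.
\item[(ii)] If $Z$ has a basis of open sets whose frontiers have $\dimZ\leq k$,
then $\dimZ Z\leq k+1$.
\end{enumerate}
\end{lem}
\begin{proof}
The Leray spectral sequence gives (i). For (ii), suppose that
$x\in\check H^p(Z,A;\bZ)$ is nonzero, where $p>k+1$. By continuity, there is a
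minimal closed set $Z'$ such that $x$ is nonzero on $(Z',Z'\cap A)$. It is not a
point, so it is the union of two proper closed subsets whose intersection lies in
the frontier of a basic open set. The relative Mayer--Vietoris sequence gives a
contradiction.
\end{proof}

\section{A compactum that can be crushed near any point}

We fix a nonempty compactum $D$ with $\dimZ D\leq k$. A homotopy in a cell-like
image of a manifold is easy to construct when its domain has finite dimension,
but $D$ may have no finite dimensional open sets. The following enlargement of
$D$ will let us get around this.

\begin{prop}\label{crush}
There is a contractible compactum $E\supset D$ with $\dimZ E\leq k+2$ that has
the following property. For each finite set $A\subset E$ and each $\epz>0$, there
is a map $\theta\colon E\rtarr E$ such that $d(\theta,\id)<\epz$ and $\theta$
carries a neighborhood of $A$ into a compact set of dimension at most one.
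\end{prop}

The rest of this section gives the proof. The space $E$ will be a family of
quotients of $D$. In each of them, at most one ball is crushed at each of a
sequence of scales, and a cone coordinate ensures that infinitely many scales are
left unused.

For $m\geq 1$, let $r_m=10^{-m}$ and choose a finite set $P_m\subset D$ such that
every point of $D$ is at distance less than $r_m/2$ from $P_m$. Let
$$\Omega=\prod_{m\geq 1}(P_m\amalg\{*\}).$$
For $\omega\in\Omega$, define pseudometrics $\rho_{\omega,m}$ on $D$ inductively,
starting from $\rho_{\omega,0}=d$. If $\omega_m=*$, let
$\rho_{\omega,m}=\rho_{\omega,m-1}$. Otherwise, let
\begin{equation}\label{rho}
\rho_{\omega,m}(z,z')=\min\{\rho_{\omega,m-1}(z,z'),\ v(z)+v(z')\},
\end{equation}
where $v(z)=\max\{0,\ \rho_{\omega,m-1}(z,\omega_m)-r_m\}$. The triangle
inequality holds because $v$ is nonnegative and $1$-Lipschitz for
$\rho_{\omega,m-1}$. We have $0\leq\rho_{\omega,m-1}-\rho_{\omega,m}\leq 2r_m$.
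Therefore the $\rho_{\omega,m}$ decrease to a pseudometric $\rho_\omega$, and
\begin{equation}\label{tail}
0\leq \rho_{\omega,m}-\rho_\omega\leq r_m/4.
\end{equation}
In particular, $\rho_\omega(z,z')$ is continuous in $(\omega,z,z')$. Since the
right side of (\ref{rho}) is monotone in $\rho_{\omega,m-1}$, replacing some
entries $*$ of $\omega$ by points can only decrease the $\rho_{\omega,m}$ and
$\rho_\omega$. Let $D_\omega$ be the metric quotient of $(D,\rho_\omega)$.

\begin{lem}\label{fiber}
For each $\omega$, $\dimZ D_\omega\leq k+1$.
\end{lem}
\begin{proof}
Let $N\subset D_\omega$ be the set of points with more than one preimage in $D$.
Suppose that $z\neq z'$ and $\rho_\omega(z,z')=0$. Whenever
$\rho_{\omega,m}(z,z')<\rho_{\omega,m-1}(z,z')$, (\ref{rho}) and (\ref{tail}) give
$$\rho_\omega(z,\omega_m)\leq v(z)\leq\rho_{\omega,m}(z,z')\leq r_m.$$
Either this happens for infinitely many $m$, or there is a last such $m$. In the
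second case $\rho_{\omega,m}(z,z')=0$, hence $\rho_\omega(z,\omega_m)=0$. Thus,
for every $m_0$, $N$ is covered by a finite set together with closed balls of
radii $r_m$, at most one for each $m\geq m_0$. It follows that the image of $N$
under any $1$-Lipschitz function $D_\omega\rtarr\bR$ has measure zero. Hence each
point of $D_\omega$ is the center of arbitrarily small balls whose frontiers miss
$N$. These frontiers are homeomorphic to closed subsets of $D$, and
Lemma \ref{dim}(ii) applies.
\end{proof}

Define the {\em weight} of $\omega$ to be $w(\omega)=\sum 1/m$, where the sum runs
over those $m$ such that $\omega_m\neq *$. This function is lower semicontinuous,
so
$$\tilde E=\{(s,\omega,z)\in I\times\Omega\times D \mid s+w(\omega)\leq 1\}$$
is compact. Let $E$ be the quotient of $\tilde E$ obtained by identifying all
points with $s=0$ to a single vertex and identifying $(s,\omega,z)$ with
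$(s,\omega,z')$ when $\rho_\omega(z,z')=0$. The equivalence relation is closed, so
$E$ is a compactum. We write $[s,\omega,z]$ for its points.

\begin{proof}[Proof of Proposition \ref{crush}]
Scaling $s$ contracts $E$ to the vertex, and the points with $s=1$ form a copy of
$D$. Forgetting $z$ maps $E$ to the cone on $\Omega$, which has dimension one.
The nonempty point inverses are the vertex and copies of the $D_\omega$. Thus
$\dimZ E\leq k+2$ by Lemmas \ref{dim}(i) and \ref{fiber}.

We may assume that $A$ is nonempty. Represent each $a\in A$ by
$(s_a,\omega^a,z_a)\in\tilde E$. Since the harmonic series diverges, infinitely
many entries of $\omega^a$ are $*$. Choose distinct large integers $m(a)$ such
that $\omega^a_{m(a)}=*$, and choose $b_a\in P_{m(a)}$ such that
$d(z_a,b_a)<r_{m(a)}/2$. Let $t=\sum_a 1/m(a)$. For $\omega\in\Omega$, obtain
$\omega^+$ by replacing $\omega_{m(a)}$ by $b_a$ for each $a$ such that
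$\omega_{m(a)}=*$. Then $\omega^+$ is continuous in $\omega$,
$w(\omega^+)\leq w(\omega)+t$, and $\rho_{\omega^+}\leq\rho_\omega$. We can
therefore define a continuous map $\theta\colon E\rtarr E$ by letting
$$\theta[s,\omega,z]=[s-t,\omega^+,z] \ \ \text{if}\ \ s\geq t$$
and sending the points with $s\leq t$ to the vertex. Since $\tilde E\rtarr E$ is
uniformly continuous, $d(\theta,\id)<\epz$ when the $m(a)$ are large enough.

Fix $a$ and let $m=m(a)$. Let $U_a$ consist of the points $[s,\omega,z]$ such that
either $s<t$, or else $\omega_m=*$ and $\rho_\omega(z,b_a)<r_m/2$. This is an open
neighborhood of $a$. For a point of the second kind, (\ref{tail}) gives
$$\rho_{\omega^+,m-1}(z,b_a)\leq\rho_{\omega,m-1}(z,b_a)
=\rho_{\omega,m}(z,b_a)<r_m.$$
Since $\omega^+_m=b_a$, it follows that $\rho_{\omega^+}(z,b_a)=0$. Thus
$\theta(U_a)$ lies in the compact set of all points of $E$ of the form
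$[s,\omega,b_a]$, and that set maps injectively to the cone on $\Omega$.
\end{proof}

\section{The basic quotient $g\colon M\rtarr X$}

Let $C$ be the Cantor set, let $S=E\times C$, and let $\ell=k+2$. Then
$\dimZ S\leq\ell$, and we fix a cell-like map $c\colon\Sigma\rtarr S$ with
$\dim\Sigma\leq\ell$. We also fix a closed connected PL manifold $M$ of dimension
$$n\geq 2\ell+3=2k+7.$$
These choices remain in force in \S4 and \S6.

Triangulate $M$. In each iterated barycentric subdivision, the subpolyhedron dual
to the $\ell$-skeleton has dimension $n-\ell-1$. By general position and the Baire
theorem, we can embed $\Sigma$ in $M$ so that it misses all of these dual skeleta.
We regard $\Sigma$ as a subset of $M$ and define
$$X=M\cup_c S.$$
The quotient map $g\colon M\rtarr X$ is cell-like. It restricts to $c$ on
$\Sigma=g^{-1}(S)$ and is injective elsewhere. This is the usual way of passing
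from a compactum to a cell-like image of a manifold.

We first show that homotopies of $\Sigma$ can be imitated by homeomorphisms of
$M$. This is a controlled form of the unknotting of tame compacta in the trivial
range; compare Bryant \cite{Bry}. In the rest of this section, $\Sigma'$ denotes
the union of $\Sigma$ and any finite subset of $M$.

\begin{lem}\label{move}
Let $\rho$ be a pseudometric on $M$, let $h_0$ be a homeomorphism of $M$, and let
$F\colon\Sigma'\times I\rtarr M$ be a homotopy that starts at $h_0|\Sigma'$ and
has tracks of $\rho$-diameter less than $\epz$. Then there are homeomorphisms $h$
of $M$ such that $\rho(h,h_0)<\epz$ and $h|\Sigma'$ is arbitrarily close to $F_1$.
\end{lem}
\begin{proof}
Replacing $F$ by $h_0^{-1}F$ and pulling $\rho$ back along $h_0$, we may assume
that $h_0=\id$. Since $M$ is an ANR, $F$ extends to a homotopy of the inclusion of
a compact neighborhood $W$ of $\Sigma'$, with tracks of $\rho$-diameter less than
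some $\epz'<\epz$.

Take a fine iterated barycentric subdivision of $M$. An arbitrarily small
homeomorphism moves $\Sigma'$ off its dual skeleton. Let $K\subset W$ be the
$\ell$-skeleton of the union of the simplices that meet the moved set. Pushing
along the join lines from the dual skeleton toward the $\ell$-skeleton preserves
each simplex. We thus obtain homeomorphisms $h_1$ that carry $\Sigma'$ into any
prescribed neighborhood of $K$ and move points by at most twice the mesh. It now
suffices to find a homeomorphism $h_2$ such that $\rho(h_2,\id)<\epz'$ and $h_2|K$
is close to $F_1|K$. Indeed, we can then take $h=h_2h_1$, choosing first the
subdivision, then $h_2$, and then $h_1$.

Since $2(\ell+1)<n$, general position allows us to assume that $F|K\times I$ is a
PL embedding. We identify $K\times I$ with its image and extend the projection
$K\times I\rtarr K$ to a map $\pi$ defined on a neighborhood. Let $O$ be a small
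open neighborhood of $K\times I$, let $U\subset O$ be a small open neighborhood of
$K\times 1$, and let $\delta>0$. We claim that there is a homeomorphism $e$ of
$M$, supported in $O$, such that $e(U)\supset K\times I$ and $d(\pi e,\pi)<\delta$
on $O$. By compactness, $h_2=e^{-1}$ is then as required if $O$, $U$, and $\delta$
are small enough.

To prove the claim, triangulate $K$ with mesh less than $\delta/(\ell+1)$. We
stretch $U$ over $K\times 1\cup K^{(j)}\times I$ by induction on $j\leq\ell$. Let
$U'$ be the image of $U$ after the previous steps. In the interior of each
$j$-simplex $\tau$, choose a concentric $j$-simplex $\tau'$ such that
$(\tau-\operatorname{int}\tau')\times I\subset U'$; if $j=0$, take $\tau'=\tau$.
The prisms $\tau'\times I$ have disjoint neighborhoods $O_\tau\subset O$ whose
images under $\pi$ have diameter less than $\delta/(\ell+1)$. Each prism collapses
to $\tau'\times 1\cup\partial\tau'\times I$, which lies in $U'$. Engulfing across
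this collapse \cite[Ch.\,3]{DV} gives a homeomorphism supported in $O_\tau$ that
stretches $U'$ over the prism and fixes the rest of
$K\times 1\cup K^{(j)}\times I$. Each of the $\ell+1$ steps changes $\pi$ by less
than $\delta/(\ell+1)$.
\end{proof}

\begin{defn}
Let $\sG$ be the closure, in the space of maps $M\rtarr X$, of the set of
composites $gh$, where $h$ is a homeomorphism of $M$.
\end{defn}

\begin{lem}\label{closure}
Every $q\in\sG$ is cell-like. The composites $qh$ with homeomorphisms $h$ of $M$
form a dense subset of $\sG$.
\end{lem}
\begin{proof}
The second statement holds since composition with $h$ is an isometry of the space
of maps. For the first, $q$ is surjective since it is a limit of surjections. Let
$x\in X$, write $B_r$ for the open $r$-ball about $x$, and let $O$ be a
neighborhood of $q^{-1}(x)$. Choose $\epz$ such that $q^{-1}(B_{2\epz})\subset O$,
and choose $\delta<\epz$ such that $g^{-1}(B_\delta)$ is null homotopic in
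$g^{-1}(B_\epz)$. If $d(gh,q)<\delta$, then
$$q^{-1}(x)\subset (gh)^{-1}(B_\delta)\subset (gh)^{-1}(B_\epz)\subset O,$$
and the middle inclusion is null homotopic.
\end{proof}

The advantage of passing to the closure is that the values on $\Sigma'$ can be
prescribed exactly.

\begin{prop}\label{extend}
Let $\rho$ be a pseudometric on $X$, let $h_0$ be a homeomorphism of $M$, and let
$F\colon\Sigma'\times I\rtarr X$ be a homotopy that starts at $gh_0|\Sigma'$ and
has tracks of $\rho$-diameter less than $\epz$. Then there is a $q\in\sG$ such that
$q|\Sigma'=F_1$ and $\rho(q,gh_0)<\epz$. If $F_1|\Sigma=\phi c$ for a map
$\phi\colon S\rtarr X$, then $q=fg$ for a map $f\colon X\rtarr X$ that extends
$\phi$.
\end{prop}
\begin{proof}
The tracks have $\rho$-diameter less than some $\epz'<\epz$. By
Proposition \ref{CE}(ii), $F$ is arbitrarily close to homotopies $g\tilde F$, where
$\tilde F$ starts at $h_0|\Sigma'$. Applied to the pullback of $\rho$ along $g$,
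Lemma \ref{move} gives a homeomorphism $h_1$ such that $\rho(gh_1,gh_0)<\epz'$ and
$gh_1|\Sigma'$ is as close to $F_1$ as we like.

Choose $\mu>0$ such that $d(x,x')\leq\mu$ implies $\rho(x,x')<\epz-\epz'$. By
Proposition \ref{LC}(ii), we can arrange that $gh_1|\Sigma'$ is
$\mu/2$-homotopic to $F_1$. Repeating the argument with $d$ in place of $\rho$, we
obtain homeomorphisms $h_i$ such that $gh_i|\Sigma'$ is $2^{-i}\mu$-homotopic to
$F_1$ and $d(gh_{i+1},gh_i)<2^{-i}\mu$. Let $q$ be the limit of the $gh_i$. The last
statement holds since $q$ is then constant on the point inverses of $g$.
\end{proof}

\section{Admissible self-maps of $X$}

We will build our example from self-maps of $X$. They must have sections over $S$,
so that $S$ survives in the inverse limit. We must also be able to lift their
restrictions to $S$ through one another. Since $S$ may have infinite dimension,
the second requirement is a real constraint, and it motivates the following notion.

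\begin{defn}
A map $\phi\colon S\rtarr X$ is of {\em finite type} if it factors as
$$S\xrightarrow{\ \alpha\ } T\xrightarrow{\ \psi\ } X,$$
where $T$ is a compactum that contains $S$, $\dim(T-S)<\infty$, and $\psi|S$ is the
inclusion. The map $\alpha$ is arbitrary. In particular, every map of $S$ into $S$
is of finite type.
\end{defn}

\begin{lem}\label{type}
The composite $\psi\alpha$ is still of finite type if, instead of being the
inclusion, $\psi|S$ is only assumed to be of finite type.
\end{lem}
\begin{proof}
Factor $\psi|S$ as $\psi'\alpha'$ through $T'$, and let $T''=T\cup_{\alpha'}T'$.
This compactum contains $S\subset T'$, and $T''-S$ is the union of the finite
dimensional subspaces $T-S$ and $T'-S$. The maps $\psi$ and $\psi'$ give a map
$T''\rtarr X$ that restricts to the inclusion on $S$ and through which $\psi\alpha$
factors.
\end{proof}

\begin{defn}\label{adm}
A map $f\colon X\rtarr X$ is {\em admissible} if it satisfies the following
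conditions.
\begin{enumerate}
\item[(i)] $fg$ is in $\sG$.
\item[(ii)] $f|S$ is of finite type.
\item[(iii)] There is a map $\sigma\colon S\rtarr S$ such that $f\sigma$ is the
inclusion of $S$.
\end{enumerate}
We call $\sigma$ a {\em section}, and we let $\sM$ be the set of admissible maps.
\end{defn}

Condition (i) implies that $f$ is surjective and that $f\sG\subset\sG$. Together
with Lemma \ref{type}, this shows that $\sM$ is a monoid under composition.

\begin{lem}\label{lift}
Let $f\in\sM$, let $\phi\colon S\rtarr X$ be of finite type, and let $\epz>0$. Then
there is a map $\lambda\colon S\rtarr X$ of finite type such that
$d(f\lambda,\phi)<\epz$.
\end{lem}
\begin{proof}
Factor $\phi$ as $\psi\alpha$ through $T$, and let $\sigma$ be a section of $f$. We
construct an extension $\tilde\psi\colon T\rtarr X$ of $\sigma$ such that
$d(f\tilde\psi,\psi)<\epz$. By Lemma \ref{type}, we can then take
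$\lambda=\tilde\psi\alpha$.

Let $\delta<\epz$ be given by Proposition \ref{LC}(ii) for $\dim(T-S)$ and $\epz/2$.
By Proposition \ref{LC}(i), $\sigma$ extends to a map $\bar\sigma\colon N\rtarr X$ on
a neighborhood $N$ of $S$ in $T$. Shrinking $N$, we may assume that
$d(f\bar\sigma,\psi|N)<\delta/2$. Choose a function $t\colon T\rtarr[0,4]$ that is
$0$ on $S$ and $4$ outside $N$, and write $T_{ij}=t^{-1}[i,j]$. This compactum has
finite dimension if $i\geq 1$.

By Propositions \ref{CE}(ii) and \ref{LC}(ii), there are a map
$\beta\colon T_{13}\rtarr M$ and a homotopy from $\bar\sigma|T_{13}$ to $g\beta$ whose
composite with $f$ is a $\delta/2$-homotopy. Define $\tilde\psi$ to be $\bar\sigma$ on
$T_{01}$ and to be this homotopy at time $t-1$ on $T_{12}$. Then $f\tilde\psi$ is
$\delta$-close to $\psi$ on $T_{02}$, and $\tilde\psi=g\beta$ on $T_{22}$.

On $T_{23}$, the maps $fg\beta$ and $\psi$ are $\delta$-close and therefore
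$\epz/2$-homotopic. Using this homotopy at time $t-2$ on $T_{23}$ and using $\psi$ on
$T_{34}$, we obtain a map $\psi'\colon T_{24}\rtarr X$ that is $\epz/2$-close to $\psi$
and equals $fg\beta$ on $T_{22}$. Since $fg$ is cell-like, $\beta|T_{22}$ extends to a
map $\beta'\colon T_{24}\rtarr M$ such that $d(fg\beta',\psi')<\epz/2$. Let
$\tilde\psi=g\beta'$ on $T_{24}$.
\end{proof}

\begin{prop}[Amalgamation]\label{amalg}
For $f_1,f_2\in\sM$ and $\epz>0$, there are $u_1,u_2\in\sM$ such that
$d(f_1u_1,f_2u_2)<\epz$.
\end{prop}
\begin{proof}
Choose $\delta<\epz$ such that $\delta$-close maps $\Sigma\rtarr X$ are
$\epz/4$-homotopic. By Lemma \ref{lift}, there are maps $\lambda_1$ and $\lambda_2$ of
finite type such that
$$d(f_1\lambda_1,f_2|S)<\delta/3 \ \ \text{and}\ \ d(f_2\lambda_2,f_1|S)<\delta/3.$$
Since $S=E\times C$, we can identify $S$ with $S\amalg S$. Writing $\iota$ for the
inclusion of $S$ in $X$, define maps $S\rtarr X$ by
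$$\kappa_1=(\iota,\lambda_1) \ \ \text{and}\ \ \kappa_2=(\lambda_2,\iota).$$
Both are of finite type, both have sections, and
$d(f_1\kappa_1,f_2\kappa_2)<\delta/3$. We extend them to admissible maps.

Every map $S\rtarr X$ is null homotopic. Indeed, $E$ is contractible, every map
$C\rtarr X$ is homotopic to a locally constant map by Proposition \ref{LC}(ii), and $X$
is path connected. Thus $g|\Sigma$ is homotopic to $\kappa_1c$, and
Proposition \ref{extend}, with $\rho=0$, gives $u_1\in\sM$ that extends $\kappa_1$.

By Lemma \ref{closure}, there is a homeomorphism $h$ such that
$d(f_2gh,f_1u_1g)<\delta/3$. Let $\rho(x,x')=d(f_2x,f_2x')$. Choose a map
$\beta\colon\Sigma\rtarr M$ and a homotopy from $g\beta$ to $\kappa_2c$ whose tracks
have $\rho$-diameter less than $\delta/6$. Then $f_2gh|\Sigma$ and $f_2g\beta$ are
$\delta$-close, hence $\epz/4$-homotopic. Apply Proposition \ref{CE}(ii) to the
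cell-like map $f_2g$ and the pair $(\Sigma\times I,\Sigma\times\partial I)$. We obtain a
homotopy from $h|\Sigma$ to $\beta$ whose composite with $g$ has tracks of
$\rho$-diameter less than $\epz/3$. Altogether, $gh|\Sigma$ is joined to $\kappa_2c$ by a
homotopy with tracks of $\rho$-diameter less than $\epz/2$. Proposition \ref{extend} gives
$u_2\in\sM$ that extends $\kappa_2$ and satisfies $d(f_2u_2g,f_2gh)<\epz/2$. Since $g$ is
surjective, the conclusion follows.
\end{proof}

The next result is the reason for the construction of $E$. Some of the copies of $E$ in
$S$ are crushed and dragged along paths, while others take their place.

\begin{prop}[Moving points]\label{points}
Let $\rho$ be a pseudometric on $X$ and let $A\subset X$ be finite. For $a\in A$, let
$\gamma_a$ be a path in $X$ of $\rho$-diameter less than $\epz$ that starts at $a$. Then
there is an $f\in\sM$ such that $\rho(f,\id)<\epz$ and $f(a)=\gamma_a(1)$ for all
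$a\in A$.
\end{prop}
\begin{proof}
Choose $\mu>0$ such that every set of diameter less than $\mu$, and the
$3\mu$-neighborhood of each $\gamma_a$, has $\rho$-diameter less than $\epz$. Let
$A_0=A\cap S$.

Partition $C$ into small nonempty clopen sets $C_i$. In each $C_i$, choose a nonempty
clopen set $C_i'$ that misses the projection of $A_0$. Let $C'=\bigcup C_i'$, and choose a
homeomorphism $\zeta\colon C'\rtarr C$ that carries each $C_i'$ onto $C_i$. Let $\theta$
be given by Proposition \ref{crush} for the projection of $A_0$ to $E$. Define
$\phi_0\colon S\rtarr S$ by
$$\phi_0=\id\times\zeta \ \ \text{on}\ \ E\times C' \ \ \ \text{and}\ \ \
\phi_0=\theta\times\id \ \ \text{on}\ \ E\times(C-C').$$
We can make $\phi_0$ as close to the identity as we like. We make it so close that $c$ and
$\phi_0c$ are $\mu$-homotopic in $X$. In particular, $\phi_0(a)$ is joined to $a$ by a path
of diameter less than $\mu$ for $a\in A_0$.

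Choose disjoint closed neighborhoods $N_a\subset E\times(C-C')$ of the points $a\in A_0$,
of diameter less than $\mu$. When they are small enough, the compacta $L_a=\phi_0(N_a)$
have dimension at most one and, by Proposition \ref{LC}(ii), the inclusion $L_a\rtarr X$ is
$\mu$-homotopic to the constant map at $\phi_0(a)$. Following this homotopy by the short
path to $a$ and then by $\gamma_a$, we obtain a homotopy $H_a\colon L_a\times I\rtarr X$
from the inclusion to the constant map at $\gamma_a(1)$. Choose a function
$t\colon S\rtarr I$ that is $1$ on $A_0$ and $0$ outside the interiors of the $N_a$. Define
$\phi\colon S\rtarr X$ by
$$\phi(z)=H_a(\phi_0(z),t(z)) \ \ \text{for}\ \ z\in N_a$$
and by $\phi=\phi_0$ elsewhere. Then $\phi$ is of finite type, since it factors through the
space obtained by attaching the cylinders $L_a\times I$ to $S$ along the $L_a\times 0$. It
has the section $\id\times\zeta^{-1}$, and $\phi(a)=\gamma_a(1)$ for $a\in A_0$.

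Let $\Sigma'=\Sigma\cup g^{-1}(A-A_0)$. Define a homotopy of $g|\Sigma'$ as follows. On
$\Sigma$, use the $\mu$-homotopy from $c$ to $\phi_0c$ followed by the homotopy to $\phi c$
given by scaling $t$. On the point $g^{-1}(a)$, for $a\in A-A_0$, use $\gamma_a$. Each track
either has diameter less than $\mu$ or lies in the $3\mu$-neighborhood of some $\gamma_a$.
Proposition \ref{extend} gives the required map $f$.
\end{proof}

\section{Preliminaries on inverse limits and homeomorphisms}

In this section, $X$ can be any compactum and $\sM$ can be any monoid of surjections
$X\rtarr X$ that satisfies the conclusion of Proposition \ref{amalg}. The first two results
are instances of approximate projective Fra\"iss\'e theory, which goes back to Mioduszewski
\cite{Mio} and to Irwin and Solecki \cite{IS} and is developed in general by Barto\v{s} and
Kubi\'s \cite{BK}. We include the proofs since they are short in our case.

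For a sequence $f_0,f_1,\dots$ in $\sM$ and for $i\leq j$, let
$f_{i,j}=f_if_{i+1}\cdots f_{j-1}$. Let $Y$ be the inverse limit of the sequence, with
projections $p_i\colon Y\rtarr X$, so that $f_{i,j}p_j=p_i$. We say that the sequence is
{\em absorbing} if, for each $i$, $f\in\sM$, and $\epz>0$, there are $j>i$ and $u\in\sM$ such
that $d(fu,f_{i,j})<\epz$. Composing $u$ with further maps of the sequence, we can then take
$j$ as large as we like.

\begin{lem}\label{absorb}
There is an absorbing sequence in $\sM$.
\end{lem}
\begin{proof}
It suffices to consider $f$ in a countable dense subset of $\sM$ and rational $\epz$. List the
resulting triples $(i,f,\epz)$, allowing repetitions, so that the $m$th has $i\leq m$. Given
$f_0,\dots,f_{m-1}$, use amalgamation to choose $u$ and $f_m$ such that
$d(fu,f_{i,m}f_m)<\epz$.
\end{proof}

\begin{prop}\label{forth}
Let $Y$ be the limit of an absorbing sequence. For each $i$, $f\in\sM$, and $\epz>0$, there is
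a homeomorphism $H$ of $Y$ such that $d(p_iH,fp_i)<\epz$.
\end{prop}
\begin{proof}
Starting with $i_0=i_1=i$ and $a_0=f$, we choose integers $i_1<i_2<\cdots$ and maps
$a_m\in\sM$. Write $b_m=f_{i_m,i_{m+2}}$ and $y_m=p_{i_m}$. We view $a_m$ as a map from stage
$m+1$ to stage $m$ and $b_m$ as a map from stage $m+2$ to stage $m$. There are only finitely
many composites $w$ of these maps that start at stage $m$, the identity included. By their
uniform continuity and absorption, we can choose $i_{m+2}$ and $a_{m+1}$ so that
$$d(wa_ma_{m+1},wb_m)<2^{-m-1}\epz$$
for all such $w$. Comparing both sides with $wa_ma_{m+1}a_{m+2}$, we find that
$$d(wa_mb_{m+1},wb_ma_{m+2})<(2^{-m-1}+2^{-m-2})\epz.$$
Therefore the maps $b_mb_{m+2}\cdots b_{s-2}a_sy_{s+1}$, for $s=m,m+2,\dots$, converge to a map
$H_m\colon Y\rtarr X$ such that $b_mH_{m+2}=H_m$ and
\begin{equation}\label{est}
d(wH_m,wa_my_{m+1})<2^{-m}\epz.
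\end{equation}
Define self-maps $H$ and $H'$ of $Y$ by $y_mH=H_m$ for $m$ even and $y_mH'=H_m$ for $m$ odd. The
case $m=0$ of (\ref{est}) is the required estimate. If $l\leq m$ are even and $w=f_{i_l,i_m}$,
then consecutive terms of the list
$$y_lHH'=wH_mH',\quad wa_mH_{m+1},\quad wa_ma_{m+1}y_{m+2},\quad wb_my_{m+2}=y_l$$
are $2^{-m}\epz$-close. Letting $m$ grow, we see that $HH'=\id$. The same argument with odd
indices gives $H'H=\id$.
\end{proof}

We also need to pass from approximate to exact transitivity. The following is a standard
successive approximation argument, of the kind familiar from Effros's theorem \cite{Eff}. For a
compactum $Y$, let $F_m(Y)$ be the space of ordered $m$-tuples of distinct points, with the
maximum metric.

\begin{lem}\label{exact}
Suppose that for each $\epz>0$ there is a $\delta>0$ with the following property. If
$\xi,\eta\in F_m(Y)$ and $d(\xi,\eta)<\delta$, then there are homeomorphisms $L$ of $Y$ such that
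$d(L,\id)<\epz$ and $L\xi$ is arbitrarily close to $\eta$. Then the orbits of the homeomorphism
group of $Y$ in $F_m(Y)$ are open.
\end{lem}
\begin{proof}
For a homeomorphism $H$ and an integer $t\geq 0$, choose $\epz$ such that $d(L,\id)<\epz$ implies
that both $d(LH,H)$ and $d((LH)^{-1},H^{-1})$ are less than $2^{-t}$. Let
$\delta(H,t)\leq 2^{-t}$ be a corresponding $\delta$. Suppose that $d(\xi,\eta)<\delta(\id,0)$ and
let $H_0=K_0=\id$. Given $H_t$ and $K_t$ such that $d(H_t\xi,K_t\eta)<\delta(H_t,t)$, the
hypothesis gives first $H_{t+1}=LH_t$ and then $K_{t+1}=L'K_t$ such that
$$d(H_{t+1}\xi,K_t\eta)<\delta(K_t,t) \ \ \text{and}\ \
d(H_{t+1}\xi,K_{t+1}\eta)<\delta(H_{t+1},t+1).$$
The sequences $H_t$ and $K_t$ and the sequences of their inverses are Cauchy. Their limits are
homeomorphisms $H$ and $K$ such that $H\xi=K\eta$.
\end{proof}

\section{The homogeneity theorem}

We return to the space $X$ of \S3 and the monoid $\sM$ of \S4, and we put the pieces together.

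\begin{thm}[Homogeneous cell-like images]\label{main}
Let $D$ be a compactum with $\dimZ D\leq k$, and let $M$ be a closed connected PL manifold of
dimension $n\geq 2k+7$. Then there are a compactum $Y$ and a cell-like map $G\colon M\rtarr Y$ such
that $D$ embeds in $Y$ and every bijection between finite subsets of $Y$ extends to a homeomorphism
of $Y$.
\end{thm}
\begin{proof}
Let $Y$ be the limit of an absorbing sequence $f_0,f_1,\dots$ of admissible maps. If $\sigma_i$ is a
section of $f_i$, then
$$z\longmapsto (z,\ \sigma_0z,\ \sigma_1\sigma_0z,\ \dots)$$
embeds $S$, and therefore $D$, in $Y$.

To construct $G$, let $h_0=\id$. Since $f_ig$ is in $\sG$, Lemma \ref{closure} allows us to choose
homeomorphisms $h_{i+1}$ of $M$ inductively so that
$$d(f_{l,i+1}gh_{i+1},\ f_{l,i}gh_i)<2^{-i} \ \ \text{for}\ \ l\leq i.$$
For each $l$, the maps $f_{l,i}gh_i$ converge to a map $G_l\in\sG$, and $f_lG_{l+1}=G_l$. The $G_l$
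are the coordinates of a map $G\colon M\rtarr Y$. For $y\in Y$, the set $G^{-1}(y)$ is the
intersection of the decreasing sequence of cell-like sets $G_l^{-1}(p_ly)$. It is nonempty, and each
of its open neighborhoods contains one of these sets. Thus $G$ is cell-like. In particular, $Y$ is
locally path connected.

We next verify the hypothesis of Lemma \ref{exact}. Given $\epz>0$, choose $i$ and $\mu>0$ such that
$d(p_iy,p_iy')<2\mu$ implies $d(y,y')<\epz$. Choose $\delta>0$ such that any two $\delta$-close
points of $Y$ are joined by a path whose image under $p_i$ has diameter less than $\mu$. Let
$\xi,\eta\in F_m(Y)$ be $\delta$-close, and join each $\xi_s$ to $\eta_s$ by such a path. Take
$j\geq i$ so large that the points $p_j\xi_s$ are distinct. Apply Proposition \ref{points} to the
images of our paths under $p_j$ and to the pseudometric $\rho(x,x')=d(f_{i,j}x,f_{i,j}x')$. We obtain
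$f\in\sM$ such that
$$fp_j\xi_s=p_j\eta_s \ \ \text{for all $s$} \ \ \ \text{and}\ \ \ d(f_{i,j}f,f_{i,j})<\mu.$$
By Proposition \ref{forth}, there is a homeomorphism $L$ of $Y$ such that $p_jL$ is as close to $fp_j$
as we like. When it is close enough, $d(p_iL,p_i)<2\mu$ and thus $d(L,\id)<\epz$. Moreover,
$p_jL\xi_s$ is as close to $p_j\eta_s$ as we like. Since $j$ can be arbitrarily large, $L\xi$ can be
made arbitrarily close to $\eta$.

The orbits in $F_m(Y)$ are therefore open, and it remains to see that $F_m(Y)$ is connected. If
$B\subset Y$ is finite, then $G^{-1}(B)$ is a finite disjoint union of cell-like sets, and it does not
separate $M$, by duality with $\bZ/2$ coefficients. Hence $Y-B$ is path connected. We can thus join any
two tuples in $F_m(Y)$ to a third tuple disjoint from both, moving one point at a time.
\end{proof}

\begin{cor}[The homogeneous Alexandroff problem]\label{alex}
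Every closed connected PL manifold $M$ of dimension $n\geq 11$ has a homogeneous cell-like image $Y$
such that
$$\dimZ Y=n \ \ \ \text{and}\ \ \ \dim Y=\infty.$$
The space $Y$ is $LC^\infty$, it is weakly equivalent to $M$, and its local singular homology groups
are those of $\bR^n$.
\end{cor}
\begin{proof}
Apply Theorem \ref{main} to the compactum of Theorem \ref{DWthm}. Since $Y$ contains $D$, its dimension
is infinite. Proposition \ref{CE}(i) shows that $Y$ is $LC^\infty$, that $G$ is a weak equivalence, and
that $\dimZ Y\leq n$. Equality holds since $\check H^n(Y;\bZ)\cong H^n(M;\bZ)\neq 0$ by the
Vietoris--Begle theorem. Finally, Proposition \ref{CE}(i) and duality give
$$H_*(Y,Y-y)\cong H_*(M,M-G^{-1}(y))\cong H_*(\bR^n,\bR^n-0). \qed$$
\renewcommand{\qed}{}
\end{proof}

Taking $M$ to be a sphere, we see that homogeneity places no new restriction on the compact subsets of
cell-like images of spheres.

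\begin{cor}
A compactum embeds in a homogeneous cell-like image of some sphere if and only if its integral
cohomological dimension is finite.
\end{cor}

\begin{rem}
By homogeneity, every nonempty open subset of the space $Y$ of Corollary \ref{alex} has infinite
dimension. It is not an ANR, since $\dim$ and $\dimZ$ agree on compact ANRs \cite{Wal}. The method uses
the compactum $D$ to distinguish $Y$ from a manifold, and it does not tell us whether a homogeneous
cell-like image of {\em finite} dimension must be a manifold.
\end{rem}

\begin{rem}
We have not tried to optimize the bound $11$. It comes from the two extra cohomological dimensions in
Proposition \ref{crush} and from the general position in Lemma \ref{move}. We do not know the least
possible value of $\dimZ$ for a homogeneous compactum of infinite dimension.
\end{rem}

\end{document}
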